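# Cycling and Wandering of Regret Matching in the Set of Correlated Equilibria

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under the regret matching procedure of Hart and Mas-Colell, the empirical distribution of play approaches the set of correlated equilibria. We study whether it converges to a point of this set, and prove three negative results. The first is that in every $3\times3$ game of Shapley's open class, from every initial profile, it cycles around an explicit hexagon with positive probability. The second is that in an open set of $2\times2\times2$ games, from six of the eight initial profiles, it does so with probability one. In these games no procedure that switches only under positive regret can converge to a correlated equilibrium from these profiles. The third is that there are zero-sum games, with equilibrium sets of arbitrarily large dimension, in which almost surely every correlated equilibrium is an accumulation point. Examples show that average payoffs may also diverge.

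*Keywords:* Regret matching; Correlated equilibrium; State-dependent switching; Poisson equation; Limit set.

## 1. Introduction

Regret matching is a rule for playing a game repeatedly. Each player keeps his last action or switches to another one, with a probability proportional to his regret for not having made this switch in the past. Consider a finite game with action sets $A^i$ of size at most $m$ and payoffs $|u^i|\le \bar u$. Let $a_t=(a^i_t)_i$ be the profile played in period $t\ge1$. The cumulative regrets of player $i$ are
$$S^i_t(j,k)=\sum_{s\le t}1_{\{a^i_s=j\}}\big[u^i(k,a_s^{-i})-u^i(a_s)\big],\qquad j,k\in A^i .$$
Fix $\mu>2\bar u(m-1)$ and an initial profile $a_1$. Given the history $\mathcal F_t$, the players move independently, with
$$\mathbb P(a^i_{t+1}=k\mid\mathcal F_t)=\frac{S^i_t(a^i_t,k)^+}{\mu t},\qquad k\ne a^i_t. \tag{1.1}$$

This procedure is due to Hart and Mas-Colell [6]. Together with calibrated learning [3], it is a standard dynamic foundation of correlated equilibrium. For extensions, see [1, 5, 7].

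Let $z_t$ be the empirical distribution of $a_1,\dots,a_t$, and let $\mathcal E$ be the set of correlated equilibria. Two kinds of convergence should be distinguished.

- *Convergence to the set:* $\operatorname{dist}(z_t,\mathcal E)\to0$.
- *Convergence to a point:* $z_t\to z$ for some, possibly random, $z\in\mathcal E$.

The main theorem of [6] states that, for every game and every $a_1$, almost surely
$$\max_{i,j,k}S^i_t(j,k)^+=o(t),\quad\text{or equivalently}\quad \operatorname{dist}(z_t,\mathcal E)\to0. \tag{1.2}$$
It leaves open whether $z_t$ converges to a point, and which part of $\mathcal E$ is reached; see the discussions in [5, 6]. In this paper we show that convergence to a point fails on open sets of games, and that the limit set can be all of $\mathcal E$. We know of no earlier proof that $z_t$ diverges under (1.1) in any game.

**Cycling.** Fictitious play can cycle around a polygon, as shown by Shapley [13], Jordan [8], and Gaunersdorfer and Hofbauer [4]. Our first two classes of games come from these works. Viossat and Zapechelnyuk [15] related *unconditional* no-regret dynamics to fictitious play. They deduced that in Shapley's example the empirical marginals approach either the Nash equilibrium or the Shapley polygon. This dichotomy does not cover (1.1) and does not say which case occurs. Kolumbus and Nisan [9] obtained divergent empirical distributions from no-regret algorithms designed for that purpose.

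We prove that (1.1) itself cycles, on a polygon inside $\mathcal E$. Near Jordan's game our argument is pathwise, so it applies to a large family of procedures.

**Wandering.** Moon [10] recently showed that fictitious play can fail to converge to a point in zero-sum games with several equilibria. For regret matching we determine the whole limit set in a family of such games, and it equals $\mathcal E$. The mechanism is probabilistic. The squared regrets fluctuate on the scale $t^{4/3}$, and these fluctuations keep changing the equilibrium that is being played.

**Poisson equation.** The action of a player is a chain whose switching rates depend on slowly varying regrets. A standard tool for such systems is the martingale decomposition given by a Poisson equation; see [12] for diffusions and [14] for state-dependent switching. The ergodicity assumed there fails in (1.1), because rates vanish. We use instead explicit solutions that do not depend on the rates. The simplest one is associated with the quadratic potential of [6].

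**Structure of the paper.** Section 2 contains the assumptions, the results and examples. Section 3 treats the Poisson equation. The two cycling theorems are proved in Section 4, and the wandering theorem in Section 5.

Unless stated otherwise, $c$, $C$ and the constants in $O(\cdot)$ are positive and depend only on the game and on $\mu$.

## 2. Assumptions and main results

### 2.1. Notations

Let $N_t(a)$ be the number of periods $s\le t$ with $a_s=a$, so that $z_t=N_t/t$. Let $e(a)$ be the point mass at $a$, and let $\mathcal L$ be the set of accumulation points of $(z_t)$. Put
$$\bar S_t=\max_{i,j,k}S^i_t(j,k)^+,\qquad f(x)=\tfrac12(x^+)^2.$$
The regret $S^i_t(j,k)$ is *current* at time $t$ if $j=a^i_t$.

A path is *admissible* if $a^i_{t+1}\neq a^i_t$ implies $S^i_t(a^i_t,a^i_{t+1})>0$. Under (1.1) the path is almost surely admissible. Moreover, every finite admissible path starting at $a_1$ has positive probability.

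Let $(c_n)_{n\in\mathbb Z}$ run periodically through six distinct profiles. Let $\xi_n>0$ satisfy $\xi_{n+6}=\Lambda\xi_n$ for some $\Lambda>1$. Define
$$\Xi_n=\sum_{k=n-5}^n\xi_k,\qquad v_n=\frac1{\Xi_n}\sum_{k=n-5}^n\xi_k\,e(c_k),\qquad \Pi(\xi)=\bigcup_{n=0}^5[v_n,v_{n+1}].$$
Then $v_{n+6}=v_n$ and $\Xi_{n+1}v_{n+1}-\Xi_nv_n=(\xi_{n+1}-\xi_{n-5})e(c_{n+1})$. Hence $v_0,\dots,v_5$ are linearly independent, and $\Pi(\xi)$ is a hexagon.

### 2.2. Assumptions

Each theorem uses one of the following conditions.

**A1.** There are two players and $A^1=A^2=\mathbb Z_3$. If $u^i(j|l)$ denotes the payoff of $i$ for playing $j$ against $l$, then
$$u^i(l+1|l)>u^i(l-1|l)>u^i(l|l)\qquad\text{for all } i,l.$$

Under A1, let $i_n=1$ for even $n$ and $i_n=2$ for odd $n$. Let $c_n$ be the profile in which $i_n$ plays $n$ and his opponent plays $n+1$. With $u=u^{i_n}$, put
$$\alpha_n=u(n|n-1)-u(n-1|n-1),\qquad \beta_n=u(n-1|n+1)-u(n|n+1),\qquad \rho_n=\alpha_n/\beta_n .$$
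Since $\alpha_{n+2}>\beta_n>0$, we have $\Lambda:=\rho_0\cdots\rho_5>1$.

**A2.** There are three players, indexed by $\mathbb Z_3$, each with actions $\pm$. Let $c_0,\dots,c_5$ be
$$(-,-,-),\ (+,-,-),\ (+,+,-),\ (+,+,+),\ (-,+,+),\ (-,-,+),$$
so that a switch of player $n$ turns $c_n$ into $c_{n+1}$. At $c_n$, player $n$ gains $g_n$ by switching alone, and player $n+1$ loses $h_n$ by switching alone. The twelve numbers $g_n,h_n$ are positive, and the ratio of any two is less than $\kappa:=4/3$.

**A3.** For some $d\ge2$, $A^1=\{0,1,\dots,d\}$, $A^2=\{+1,-1\}$, and
$$u^1(j,y)=-u^2(j,y)=\tfrac12x(j)y,\qquad x(0)=-1,\quad x(1)=\dots=x(d)=1 .$$

**Remark 2.1.** (i) Up to relabelling, A1 is the class of [13]. Conditions A1 and A2 define open sets of games.

(ii) A3 is matching pennies with $d$ copies of one action. Some degeneracy is unavoidable here, since a zero-sum game with unique optimal strategies has a unique correlated equilibrium [2].

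(iii) With two actions, $S^i_t(j,k)$ is also the unconditional regret for $k\neq j$. So under A2, admissible paths are also generated by the unconditional and invariant-vector procedures of [6], provided a player without positive regret repeats his action.

### 2.3. Main results

#### 2.3.1. Cycling

**Theorem 2.2 (Two players).** *Suppose that A1 holds, and let $\xi_0=1$, $\xi_n=\rho_n\xi_{n-1}$. Then under (1.1), for every initial profile,*
$$\mathbb P\big(\mathcal L=\Pi(\xi)\big)>0 .$$

**Theorem 2.3 (Three players).** *Suppose that A2 holds and $a_1\in\{c_0,\dots,c_5\}$.*

*(i) There is no admissible path on which $z_t$ converges to a correlated equilibrium.*

*(ii) On every admissible path with $\bar S_t=o(t)$ we have $\mathcal L=\Pi(\xi)$. Here $\xi$ is the unique positive solution of*
$$g_n\xi_n=h_{n-1}\xi_{n-1}+g_{n-3}\xi_{n-2},\qquad \xi_0=1, \tag{2.1}$$
*whose ratios $\xi_n/\xi_{n-1}$ have period $6$. In particular, $\mathcal L=\Pi(\xi)$ almost surely under (1.1).*

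#### 2.3.2. Wandering

**Theorem 2.4 (Zero-sum games).** *Suppose that A3 holds. Then $\mathcal E$ is the $(d-1)$-dimensional simplex of the distributions*
$$z^\theta(0,\pm1)=\tfrac14,\qquad z^\theta(j,\pm1)=\tfrac14\theta_j\quad(1\le j\le d),$$
*where $\theta$ is a probability vector. Under (1.1), for every initial profile,*
$$\mathbb P(\mathcal L=\mathcal E)=1 .$$

We do not determine whether the probability in Theorem 2.2 is one, and we do not treat the two remaining initial profiles under A2.

### 2.4. Examples

**Example 2.5.** In the game of Moulin and Vial [11], the three payoffs in A1 are $2,1,0$. Then $\xi_n=2^n$, and the vertices of $\Pi(\xi)$ are the cyclic shifts of $\frac1{63}(1,2,4,8,16,32)$. On the event in Theorem 2.2, each player's average payoff has lower limit $4/3$ and upper limit $5/3$.

**Example 2.6.** In Jordan's game [8], player $0$ earns $1$ by mismatching player $2$, and players $1$ and $2$ earn $1$ by matching their predecessor. All other payoffs are $0$. Then $g_n=h_n=1$ and $\xi_n=\varphi^n$, where $\varphi=(1+\sqrt5)/2$. Starting from any $c_n$, each average payoff almost surely has lower limit $1/2$ and upper limit $\varphi/2$.

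## 3. Poisson equation associated to the regrets

We first record a consequence of admissibility.

**Lemma 3.1.** *On an admissible path, let $j\neq a^i_t$. If $j$ has not been played before $t$, then $S^i_t(j,\cdot)=0$. If $j$ was last left for $k$, then $S^i_t(j,k)>0$.*

*Proof.* The row $S^i(j,\cdot)$ changes only in periods in which $j$ is played. ∎

The regrets of player $i$ define the generator
$$Q^i_tg(j)=\sum_kS^i_t(j,k)^+[g(k)-g(j)].$$
For weights $w(j,k)\ge0$ and $b\in A^{-i}$, consider the Poisson equation
$$Q^i_t\psi(\cdot,b)(j)=\sum_kw(j,k)S^i_t(j,k)^+\big[u^i(k,b)-u^i(j,b)\big]. \tag{3.1}$$

**Proposition 3.2.** *Suppose that*
$$\psi(k,b)-\psi(j,b)=w(j,k)\big[u^i(k,b)-u^i(j,b)\big] \tag{3.2}$$
*for all $b$ and all $j,k$ with $u^i(j,\cdot)\ne u^i(k,\cdot)$. Then $\psi$ solves (3.1). Put*
$$W(t)=\sum_{j,k}w(j,k)f(S^i_t(j,k)),\qquad G(t)=\psi(a^i_{t+1},a^{-i}_t)-\psi(a_t).$$
*Then, under (1.1),*
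$$W(t)-W(t-1)=\mu t\,\mathbb E[G(t)\mid\mathcal F_t]-R_t,\qquad 0\le R_t\le C\max w. \tag{3.3}$$

*Proof.* If $u^i(j,\cdot)=u^i(k,\cdot)$, then $S^i_t(j,k)=0$. So (3.2) implies (3.1). The function $f$ is convex with $1$-Lipschitz derivative, so
$$0\le x^+(x-x')-[f(x)-f(x')]\le\tfrac12(x-x')^2 .$$
Apply this with $x=S^i_t(j,k)$ and $x'=S^i_{t-1}(j,k)$, and sum with weights $w$. By (3.1),
$$W(t)-W(t-1)=Q^i_t\psi(\cdot,a^{-i}_t)(a^i_t)-R_t .$$
By (1.1), this is (3.3). ∎

The choice $w\equiv1$, $\psi=u^i$ always satisfies (3.2).

## 4. Proofs of cycling

### 4.1. A criterion for convergence to a hexagon

**Lemma 4.1.** *Suppose that $\tau_n\uparrow\infty$, that $z_{\tau_n}-v_n\to0$, and that*
$$\#\{t\in(\tau_n,\tau_{n+1}]:a_t\ne c_{n+1}\}=o(\tau_n).$$
*Then $\mathcal L=\Pi(\xi)$.*

*Proof.* Uniformly in $t\in[\tau_n,\tau_{n+1}]$,
$$z_t=\frac{\tau_n}tz_{\tau_n}+\Big(1-\frac{\tau_n}t\Big)e(c_{n+1})+o(1).$$
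The main term moves along a segment, in steps of size $O(1/t)$, from $v_n+o(1)$ to $v_{n+1}+o(1)$. ∎

### 4.2. Cycling in two-player games

Assume A1. Let $o_n=(n,n)$, and let $D_t=\sum_{n\in\mathbb Z_3}N_t(o_n)$. The two regrets of player $i_n$ at action $n$ satisfy
$$\sigma_n(t):=S_t^{i_n}(n,n-1)=\beta_nN_t(c_n)-\alpha_nN_t(c_{n-1})+\gamma_nN_t(o_n), \tag{4.1}$$
$$\sigma'_n(t):=S_t^{i_n}(n,n+1)\le -cN_t(c_n)+CD_t, \tag{4.2}$$
where $\gamma_n=u^{i_n}(n-1|n)-u^{i_n}(n|n)>0$. At $c_n$, the current ones among the $\sigma_k$ are $\sigma_n$ and $\sigma_{n+1}$.

Given $K\ge1$ and $\eta>0$, call $T$ an *$n$-corner* if
$$a_T=c_n,\quad \sigma_n(T)>0,\quad \sigma_k(T)\ge0\ \ (n-4\le k\le n-1),\quad \bar S_T\le\eta T,\quad D_T\le K\eta T .$$
At such a time, (4.1) gives $N_T(c_k)=\rho_kN_T(c_{k-1})+O(\bar S_T+D_T)$ for $n-4\le k\le n$. Hence
$$z_T=v_n+O\big((\bar S_T+D_T)/T\big)=v_n+O(K\eta). \tag{4.3}$$

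**Lemma 4.2.** *There exist $K$, $\eta$ and $\lambda>1$ with the following property. Let $T$ be an $n$-corner of an admissible path. Let $T'\ge T$ be such that $\bar S_t\le\eta t$ on $[T,T']$ and $\sigma_{n+1}\le0$ on $[T,T')$.*

*(i) Player $i_{n+1}$ plays $n+1$ throughout $[T,T']$, and $T'\le CT$. Moreover, $a_t\ne c_{n+1}$ for at most $C\bar S_{T'}$ periods $t\in(T,T']$.*

*(ii) If $\sigma_{n+1}(T')>0$, then $T'\ge\lambda T$ and $T'$ is an $(n+1)$-corner.*

*Proof.* We show by induction that the only switches within $[T,T']$ are switches $j\to j-1$ of player $i_n$. Suppose this holds within $[T,t]$. Then the play stays in $\{c_n,c_{n+1},o_{n+1}\}$, and every non-current $\sigma_k$ is nonnegative.

The regrets $\sigma_n$ and $\sigma_{n+4}$ are nonnegative at $T$ and nondecreasing on $[T,t]$. The first gains $\beta_n$ at each visit to $c_n$, and the second gains $\gamma_{n+4}$ at each visit to $o_{n+1}$. So these visits number at most $C_1\bar S_t\le C_1\eta t$.

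Next, $\sigma_{n+1}(t)\le\eta t$ gives $N_t(c_{n+1})\le C(T+\eta t)$. Hence $t\le C_2T$ for small $\eta$. The constants $C_1,C_2$ do not depend on $K$. Set
$$\lambda=1+\tfrac12\min_n\frac{\xi_{n+1}-\xi_{n-5}}{\Xi_n},\qquad K=1+\frac{C_1\lambda}{\lambda-1},$$
and then take $\eta$ small.

By (4.3), $N_t(c_k)\ge cT$ for all $k$, whereas $D_t\le(K+C_1C_2)\eta T$. By (4.2), all $\sigma'_k(t)$ are negative. If $t<T'$, then also $\sigma_{n+1}(t)\le0$. This completes the induction and proves (i).

For (ii), part (i) and (4.3) give $N_{T'}=Tv_n+(T'-T)e(c_{n+1})+O(K\eta T)$. Therefore
$$0<\frac{\sigma_{n+1}(T')}{\beta_{n+1}}=T'-T-\frac{\xi_{n+1}-\xi_{n-5}}{\Xi_n}\,T+O(K\eta T),$$
and $T'\ge\lambda T$ for small $\eta$. It follows that
$$\sigma_{n+2}(T')\le\eta T-\alpha_{n+2}(\lambda-1-C_1C_2\eta)T<0 .$$
Thus $\sigma_{n+2}$ is current, which means $a_{T'}=c_{n+1}$. The four non-current $\sigma_k$ are nonnegative. Finally, $D_{T'}\le(K/\lambda+C_1)\eta T'\le K\eta T'$. ∎

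**Proof of Theorem 2.2.** The proof has three steps.

**Step 1: Reaching a corner.** If $a_1=o_n$, let player $i_n$ switch at once to $n-1$. This is admissible by (4.1), and it leads to $c_{n+2}$. Whenever the profile is some $c_n$, stay there until $\sigma_n>0$ and then move to $c_{n+1}$. This defines an admissible path with $D_t\le1$.

Number its successive stays by increasing $n$, and let $x_n$ be the count of $c_n$ at the end of stay $n$. Then $x_n\ge x_{n-6}+1$ and $x_n\ge\rho_nx_{n-1}-C$. So $x_n\to\infty$ and $\rho_nx_{n-1}\ge\Lambda x_{n-6}-C$. Just before stay $n$,
$$\sigma_n\le\beta_n(x_{n-6}-\rho_nx_{n-1})+C<0$$
for large $n$. Hence $\sigma_n\le\beta_n$ at the end of that stay.

Consequently $\bar S_t\le C$ along the whole path. By Lemma 3.1, the end of every sufficiently late stay is a corner. Fix a large such corner $T$, and condition on this history, which has positive probability.

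**Step 2: Keeping the regrets small.** Let $\zeta=\inf\{t>T:\bar S_t>\eta t\}$. Starting from $\tau_{n_0}=T$, let $\tau_{n+1}$ be the first $t\ge\tau_n$ with $\sigma_{n+1}(t)>0$. By Lemma 4.2, each $\tau_n<\zeta$ is an $n$-corner and satisfies $\tau_n\ge\lambda^{n-n_0}T$.

Apply Proposition 3.2 to each player with $w\equiv1$ and $\psi=u^i$. Let $W$ and $G$ be the sums over the two players. Since $W\ge0$,
$$\frac{W(t)}{t^2}-\frac{W(t-1)}{(t-1)^2}\le\frac\mu t\,\mathbb E[G(t)\mid\mathcal F_t].$$
Let $\zeta'=\zeta\wedge T''$ for an integer $T''>T$. Since $\{t<\zeta'\}\in\mathcal F_t$,
$$\mathbb E\frac{W(\zeta'-1)}{(\zeta'-1)^2}\le\frac{W(T)}{T^2}+\mu\,\mathbb E\sum_{T<t<\zeta'}\frac{G(t)}t. \tag{4.4}$$

If $\tau_n\le t<\tau_{n+1}$ and $t+1<\zeta$, then $G(t)=u^{i_n}(a_{t+1})-u^{i_n}(a_t)$ by Lemma 4.2(i). By summation by parts, these terms contribute at most $2\bar u/\tau_n$ for each $n$. The last term of the sum is at most $4\bar u/T$. So the right side of (4.4) is at most $C/T$.

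On $\{\zeta\le T''\}$ we have $\bar S_{\zeta-1}\ge\eta\zeta-2\bar u\ge\eta\zeta/2$, so the variable on the left is at least $\eta^2/8$. Letting $T''\to\infty$ gives
$$\mathbb P(\zeta<\infty)\le C/(\eta^2T)<1$$
for large $T$.

**Step 3: The limit set.** On $\{\zeta=\infty\}$, all $\tau_n$ are finite and $\lambda\tau_n\le\tau_{n+1}\le C\tau_n$. By (1.2) and Lemma 4.2(i), almost surely only $o(\tau_n)$ periods of $(\tau_n,\tau_{n+1}]$ are spent outside $c_{n+1}$. Since $\tau_n$ grows geometrically, $D_{\tau_n}=o(\tau_n)$. Now (4.3) gives $z_{\tau_n}-v_n\to0$, and Lemma 4.1 applies. ∎

### 4.3. Cycling in three-player games

Assume A2. After shifting indices, let $a_1=c_0$. Player $n$ uses the same action at $c_{n-2}$, $c_{n-1}$ and $c_n$. As long as the play stays among the $c_k$, his regret at this action is
$$\sigma_n(t)=g_nN_t(c_n)-h_{n-1}N_t(c_{n-1})-g_{n-3}N_t(c_{n-2}). \tag{4.5}$$
At $c_n$ the current regrets are $\sigma_n,\sigma_{n+1},\sigma_{n+2}$. The other three are nonnegative by Lemma 3.1. Also,
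$$\sigma_k(t)\ge0\quad\Longrightarrow\quad\kappa N_t(c_k)\ge N_t(c_{k-1})+N_t(c_{k-2}). \tag{4.6}$$

**Lemma 4.3.** *An admissible path either is eventually constant at some $c_n$, or admits times $\tau_0<\tau_1<\cdots$ such that $a_t=c_0$ on $[1,\tau_0]$ and, for all $n\ge0$,*
$$a_{\tau_n}=c_n,\qquad a_{\tau_n+1}=c_{n+1},\qquad a_t\in\{c_n,c_{n+1}\}\ \text{ on }[\tau_n,\tau_{n+1}].$$

*Proof.* During the initial stay at $c_0$, both $\sigma_1$ and $\sigma_2$ are negative. So the first switch, if any, leads to $c_1$.

Suppose that $\tau_n$ has been constructed and that $\sigma_{n+2}(\tau_n)\le0$. Write $N_k=N_{\tau_n}(c_k)$. By (4.6) for $k=n-2,n-1,n$,
$$N_{n-2}\ge\tfrac34N_{n-3},\qquad N_{n-1}\ge N_{n-3},\qquad N_n\ge N_{n-3}.$$
Consider $I=\sigma_{n+1}/g_{n+1}+\sigma_{n+3}/g_n$. The count of $c_{n+1}$ cancels:
$$I(t)=\frac{g_{n+3}N_t(c_{n-3})-h_{n+2}N_t(c_{n+2})}{g_n}-\frac{h_nN_t(c_n)+g_{n-2}N_t(c_{n-1})}{g_{n+1}} .$$
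Hence $I(\tau_n)\le(\kappa-2/\kappa)N_{n-3}\le0$. While the play remains in $\{c_n,c_{n+1}\}$, neither $I$ nor $\sigma_{n+2}$ increases. So player $n+2$ cannot switch during this time.

At $c_n$ we have $\sigma_{n+3}\ge0$, hence $\sigma_{n+1}\le0$, and only player $n$ can switch.

At $c_{n+1}$, at most one of $\sigma_{n+1}$ and $\sigma_{n+3}$ is positive. So a switch leads either back to $c_n$ or on to $c_{n+2}$. The second case defines $\tau_{n+1}$, and then $\sigma_{n+3}(\tau_{n+1})<0$, as the induction requires.

Each period at $c_{n+1}$ lowers $\sigma_{n+3}$ by $g_n$, so there are only finitely many returns to $c_n$. If $\tau_{n+1}$ does not exist, the path is therefore eventually constant. ∎

**Proof of Theorem 2.3.**

**Step 1: Proof of (i).** If the path is eventually constant at $c_n$, then $z_t\to e(c_n)\notin\mathcal E$. Otherwise, suppose $z_t\to z$. By (4.6) at the times $\tau_n$, we have $\kappa z(c_n)\ge z(c_{n-1})+z(c_{n-2})$ for all $n$. Summing over a period gives $\kappa\ge2$, which is false.

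**Step 2: Growth of the counts.** Suppose $\bar S_t=o(t)$. Then the path is not eventually constant, so all $\tau_n$ exist. Put $x_n=N_{\tau_{n+1}}(c_n)$. By Lemma 4.3, $N_t(c_n)=x_n$ on $[\tau_{n+1},\tau_{n+5}]$.

At time $\tau_n$, (4.6) for $k=n-3,n-2$ bounds the counts of $c_{n-5},\dots,c_{n-2}$ by $Cx_{n-2}$. Since $\sigma_{n-1}$ and $\sigma_n$ are $o(\tau_n)$, (4.5) bounds the other two counts by $Cx_{n-2}+o(\tau_n)$. So $\tau_n\le Cx_{n-2}$ for large $n$, and
$$\tau_{n+1}\le Cx_{n-1}\le C\tau_n. \tag{4.7}$$
Each visit to $c_n$ during $(\tau_n,\tau_{n+1}]$ raises the positive regret $\sigma_n$ by $g_n$. So there are $o(\tau_n)$ such visits, and
$$N_{\tau_n}=\sum_{k=n-5}^nx_ke(c_k)+o(\tau_n). \tag{4.8}$$

**Step 3: Convergence of the ratios.** Let $r_n=x_n/x_{n-1}$. By (4.5) at time $\tau_{n+1}$ and (4.7), we have $r_n\ge1/\kappa$ and
$$r_n=F_n(r_{n-1})+o(1),\qquad F_n(r)=\frac{h_{n-1}+g_{n-3}/r}{g_n}.$$
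Each $F_n$ maps $(0,\infty)$ into $[1/\kappa,\infty)$. On the latter interval,
$$\Big|\frac{d\log F_n}{d\log r}\Big|=\frac{g_{n-3}}{h_{n-1}r+g_{n-3}}\le\frac1{1+\kappa^{-2}}<1 .$$
Thus $r^*_n=F_n(r^*_{n-1})$ has a unique positive solution of period $6$, and $r_n/r_n^*\to1$. These $r^*_n$ are the ratios of the solution $\xi$ of (2.1).

Since $\xi_n\ge\frac34(\xi_{n-1}+\xi_{n-2})$, the sequence $\xi$ grows exponentially, so $\Lambda>1$. By (4.8), $z_{\tau_n}-v_n\to0$. Lemma 4.1 gives $\mathcal L=\Pi(\xi)$. The last assertion follows from (1.2). ∎

## 5. Proof of wandering

Assume A3, so that $\mu>d\ge2$. Write $a_t=(b_t,y_t)$ and $x_t=x(b_t)$, and call the actions $1,\dots,d$ *copies*. Regrets between copies vanish. The remaining regrets are
$$p_k(t)=-\sum_{s\le t}1_{\{b_s=k\}}x_sy_s\quad(0\le k\le d),\qquad q_\pm(t)=\sum_{s\le t}1_{\{y_s=\pm1\}}x_sy_s .$$
Here $p_0=S^1(0,k)$ and $p_k=S^1(k,0)$ for every copy $k$, and $q_\pm=S^2(\pm1,\mp1)$. They satisfy
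$$p_0+p_1+\dots+p_d+q_++q_-=0. \tag{5.1}$$

A distribution belongs to $\mathcal E$ exactly when the corresponding $d+3$ linear forms are nonpositive. By (5.1) they must all vanish, which gives $\mathcal E=\{z^\theta\}$.

We shall show that a change of measure of bounded cost makes $p_k$ large for all copies but one. The visits to those copies then become short.

### 5.1. Structure of admissible paths

**Lemma 5.1.** *On an admissible path there are times $1=\tau_{r_0}<\tau_{r_0+1}<\cdots$, possibly infinite from some index on, with the following properties. We call $[\tau_r,\tau_{r+1}]$ block $r$.*

*(i) At time $\tau_r$, the pair $(x,y)$ equals $(+,+),(+,-),(-,-),(-,+)$ for $r\equiv0,1,2,3\pmod 4$, respectively.*

*(ii) On block $r$, $b_t$ is constant if $r$ is even, and $y_t$ is constant if $r$ is odd. For $r>r_0$, the player whose action is constant has negative current regret at $\tau_r$.*

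*(iii) A subinterval of a block on which $\bar S_t\le R$ has length at most $(d+1)(d+3)R$.*

*Proof.* Non-current regrets are nonnegative by Lemma 3.1. By (5.1), when one player switches, the other has negative current regret. In particular, they never switch together.

Lift the cyclic order in (i) to an integer level. Every switch changes the level by one. Edge $r$, between levels $r$ and $r+1$, is crossed by player 2 if $r$ is even and by player 1 if $r$ is odd. At level $r$, the current regret of the owner of edge $r$ increases and that of the other player decreases. So the first crossing is upward from the initial level $r_0$.

Suppose a crossing of edge $r$ leads down to level $r$. The other player then has negative current regret, which keeps decreasing while the level is $r$. So the next crossing cannot be of edge $r-1$. Hence the sequence of crossed edges is nondecreasing.

For $r>r_0$, let $\tau_r$ be the first $t$ such that edge $r$ is crossed between $t$ and $t+1$. This gives (i) and (ii).

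On a block, each regret of the moving player is monotone, and one of them changes by one in each period. There are at most $d+1$ of them. By (5.1) they lie in $[-(d+2)R,R]$ when $\bar S_t\le R$. This proves (iii). ∎

Let $\iota$ range over $\{1,\dots,d,*\}$. For copies $k$, put
$$W_k=f(p_0)+f(p_k),\qquad \psi_k(b,y)=y1_{\{b=k\}},$$
and put
$$W_*=f(q_+)+f(q_-),\qquad\psi_*=u^2 .$$
Condition (3.2) holds for $\psi_k$ with $w(0,k)=w(k,0)=1$ and all other weights zero. It holds for $\psi_*$ with $w\equiv1$. Let $G_\iota$ be the corresponding increments from Proposition 3.2.

Within a block, sums of $G_\iota$ telescope and are bounded by one in absolute value. For a finite block, the sum $\chi_{\iota,r}=\sum_{\tau_r\le s<\tau_{r+1}}G_\iota(s)$ is
$$\chi_{*,r}=1_{\{r\text{ even}\}},\qquad \chi_{k,r}=1_{\{r\text{ odd}\}}1_{\{k\in\{b_{\tau_r},\,b_{\tau_{r+1}}\}\}} .$$
Thus $n_\iota(t)=\sum_{r:\tau_{r+1}\le t}\chi_{\iota,r}$ is nondecreasing, and
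$$\Big|\sum_{s\le t}G_\iota(s)-n_\iota(t)\Big|\le1. \tag{5.2}$$

Suppose $\chi_{\iota,r}=1$ and $r\ge r_0+2$. By Lemma 5.1(ii), one of the two regrets in $W_\iota$ is negative at $\tau_{r-1}$, and the other is negative at $\tau_{r+1}$. Hence
$$W_\iota(\tau_{r+1})\le\tfrac12(\tau_{r+1}-\tau_{r-1})^2. \tag{5.3}$$

### 5.2. Construction of the auxiliary measure

Fix a copy $j$, integers $1\le T<T'$, and numbers $h>0$ and $\gamma\in[0,\frac12]$. All probabilities below are conditional on a fixed admissible history up to $T$. For $0\le k\le d$, put
$$\ell_k(s)=1_{\{b_s=k\}}\frac{p_k(s)^+}{\mu s}\le\frac12,\qquad H_k(t)=\sum_{T<s\le t}\ell_k(s).$$
Under $\mathbb P$, player 1 moves from $0$ to each copy with probability $\ell_0(s)$. He moves from copy $k$ to $0$ with probability $\ell_k(s)$.

For copies $k$, let $J_k(s)=1$ if $k\ne j$, $T<s\le T'$ and $H_k(s-1)<h$, and let $J_k(s)=0$ otherwise. Define $\tilde{\mathbb P}$ by replacing the probability of leaving copy $k$ by
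$$\tilde\ell_k(s)=(1+\gamma y_sJ_k(s))\,\ell_k(s),$$
with all other switching probabilities unchanged. Paths remain admissible. Let $\tilde H_k(t)=\sum_{T<s\le t}\tilde\ell_k(s)$, so that $\frac12H_k\le\tilde H_k\le2H_k$.

The likelihood ratio of one modified step has conditional second moment $1+\gamma^2\ell_k/(1-\ell_k)\le e^{2\gamma^2\ell_k}$. Also, $\sum_sJ_k(s)\ell_k(s)\le h+1$ for each $k$. So the density $d\tilde{\mathbb P}/d\mathbb P$ has second moment at most $e^{2d\gamma^2(h+1)}$. By the Cauchy–Schwarz inequality, for every event $E$,
$$\mathbb P(E)\ge e^{-2d\gamma^2(h+1)}\,\tilde{\mathbb P}(E)^2. \tag{5.4}$$

Put $U_*=0$ and
$$U_k(t)=\sum_{T<s\le t}\mu s\gamma J_k(s)\ell_k(s),\qquad M_\iota(t)=\sum_{T<s\le t}\mu s\big(G_\iota(s)-\tilde{\mathbb E}[G_\iota(s)\mid\mathcal F_s]\big).$$
Then $M_\iota$ is a $\tilde{\mathbb P}$-martingale for the filtration $(\mathcal F_{t+1})$. The process $U_\iota$ is nondecreasing and bounded by $\bar U_\iota$, where $\bar U_j=\bar U_*=0$ and $\bar U_\iota=\mu\gamma(h+1)T'$ otherwise.

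Since $\mathbb E[G_k(s)\mid\mathcal F_s]-\tilde{\mathbb E}[G_k(s)\mid\mathcal F_s]=\gamma J_k(s)\ell_k(s)$, identity (3.3) shows that
$$V_\iota:=W_\iota+M_\iota-U_\iota$$
has increments $\mu sG_\iota(s)-R_s$. Summation by parts and (5.2) give, for $T\le t'\le t\le T'$,
$$\mu t'\,[n_\iota(t)-n_\iota(t')]-Ct\ \le\ V_\iota(t)-V_\iota(t')\ \le\ \mu t\,[n_\iota(t)-n_\iota(t')]+Ct. \tag{5.5}$$

**Lemma 5.2.** *Let $B_\iota=W_\iota(T)+\bar U_\iota+(T')^{4/3}$. Then*
$$\tilde{\mathbb E}\max_{[T,T']}W_\iota\le CB_\iota,\qquad \tilde{\mathbb E}\max_{[T,T']}|M_\iota|\le CT'B_\iota^{1/4}.$$

*Proof.* Let $X=\tilde{\mathbb E}\max W_\iota$, which is finite. We have $\tilde{\mathbb E}[G_\iota(s)^2\mid\mathcal F_s]\le CW_\iota(s)^{1/2}/s$. By Doob's inequality,
$$\tilde{\mathbb E}\max|M_\iota|\le CT'X^{1/4}. \tag{5.6}$$

Given $t$, let $t'$ be the last time in $[T,t]$ at which $W_\iota\le(T')^{4/3}$, or $t'=T$ if there is none. Consider the indices $r$ counted by $n_\iota(t)-n_\iota(t')$. Apart from at most two of them, $[\tau_{r-1},\tau_{r+1}]$ lies in $(t',t]$, and by (5.3) its length is at least $(T')^{2/3}$. The lengths of these intervals sum to at most $2T'$. So
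$$n_\iota(t)-n_\iota(t')\le2+2(T')^{1/3}.$$
By (5.5), $W_\iota(t)\le CB_\iota+2\max|M_\iota|$. Therefore $X\le CB_\iota+CT'X^{1/4}$, and Young's inequality gives $X\le CB_\iota$. The second bound follows from (5.6). ∎

### 5.3. Selection of a prescribed copy

**Proposition 5.3.** *Let $K\ge1$ and $\varepsilon\in(0,1)$, and let $L\ge2$ be an integer. There exist $K'$, $T_0$ and $\pi>0$ such that the following holds for every copy $j$ and every $T\ge T_0$. On $\{\bar S_T\le KT^{2/3}\}$,*
$$\mathbb P\Big(\max_{[T,LT]}\bar S_t\le K'T^{2/3},\ \ \#\{t\in(T,LT]:b_t\notin\{0,j\}\}\le2\varepsilon T\ \Big|\ \mathcal F_T\Big)\ge\pi .$$

*Proof.* We use $\tilde{\mathbb P}$ with
$$T'=LT,\qquad h=\delta T^{2/3},\qquad\gamma=\frac{A}{\mu\delta}\,T^{-1/3}.$$
We shall first choose $A\ge1$ large, then $\delta>0$ small, and finally $T$ large. In particular, $h\ge1$ and $\gamma\le\frac12$. Then
$$\bar U_\iota\le2LAT^{4/3},\qquad\text{and}\qquad U_k(t)\ge AT^{4/3}\ \text{ if } k\ne j\text{ and }H_k(t)\ge h. \tag{5.7}$$
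The exponent in (5.4) is bounded independently of $T$. So it suffices to show that the event in the proposition has $\tilde{\mathbb P}$-probability at least $\frac12$. Let $t_1=\lfloor(1+\varepsilon)T\rfloor$.

**Step 1: Four likely events.** For each copy $k$, the process
$$1_{\{b_{t+1}=k\}}-1_{\{b_{T+1}=k\}}-H_0(t)+\tilde H_k(t) \tag{5.8}$$
is a $\tilde{\mathbb P}$-martingale, with conditional variances at most $\ell_0+\tilde\ell_k$. Also, $H_0(T')\le CL\max W_j^{1/2}$. Since $\bar U_j=0$, Lemma 5.2 gives
$$\tilde{\mathbb E}H_0(T')+\tilde{\mathbb E}\tilde H_k(T')\le C_{K,L}T^{2/3}. \tag{5.9}$$

By Lemma 5.2, (5.7), (5.9) and Markov's inequality, there is a constant $C_1=C_1(K,L)$, independent of $A$ and $\delta$, such that
$$E_1=\big\{\max W_j\le C_1T^{4/3};\ \ \max|M_k|\le C_1A^{1/4}T^{4/3}\text{ and }H_k(T')\le C_1T^{2/3}\text{ for all copies }k\big\}$$
has $\tilde{\mathbb P}$-probability at least $0.9$. Fix $A$ so large that
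$$A-C_1A^{1/4}-C_1-1\ge A/2,\qquad d\mu LC_1\le\varepsilon\sqrt A. \tag{5.10}$$

By Lemma 5.2 again, there is $K'$, independent of $\delta$, such that
$$E_2=\big\{\max_{[T,T']}\bar S_t\le K'T^{2/3}\big\}$$
has probability at least $0.9$.

By (5.8), (5.9) and Doob's inequality,
$$E_3=\big\{|\tilde H_k(t_1)-H_0(t_1)|\le h\text{ for all copies }k\big\}$$
has probability at least $0.9$ for large $T$.

Let $\zeta$ be the first time at which $H_0+\sum_{k\ge1}\tilde H_k\ge(4d+3)h$. The event $\{s<\zeta\}$ belongs to $\mathcal F_s$. The conditional variances of the increments of $M_k$ with $s<\zeta$ and $s\le t_1$ sum to at most $CT^2h$. So for a constant $C_2$ depending only on $d$ and $\mu$,
$$E_4=\big\{|M_k(t)|\le C_2\sqrt\delta\,T^{4/3}\text{ for all copies }k\text{ and all }t\in[T,t_1]\text{ with }t<\zeta\big\}$$
has probability at least $0.9$.

From now on we work on $E_1\cap E_2\cap E_3\cap E_4$, which has probability at least $0.6$.

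**Step 2: There are many switches before $t_1$.** We claim that $\zeta\le t_1$ if $\delta$ is small and $T$ is large. Suppose instead that $\zeta>t_1$. Put $\Delta=2C_2\sqrt\delta\,T^{4/3}+CT$. By (5.5), for every copy $k$,
$$W_k(t)-W_k(t')\ge\mu T\,[n_k(t)-n_k(t')]-\Delta,\qquad T\le t'\le t\le t_1. \tag{5.11}$$

Call $[\tau_{4r},\tau_{4r+4}]$ a *round*, and call the copy $b_{\tau_{4r}}$ its *label*. A round with label $k$ increases $n_k$ by at least one. At its start $p_k<0$, so at that time
$$f(p_0)=W_k=\min_{1\le l\le d}W_l. \tag{5.12}$$
By Lemma 5.1(iii) and $E_2$, the interval $[T,t_1]$ contains $2\nu$ consecutive complete rounds, where $\nu=\lfloor c_1T^{1/3}\rfloor$. Here $c_1$, and the constants $c_2,c_3,c_4$ below, are positive and independent of $\delta$ and $T$.

Some label $k$ occurs at least $\nu/d$ times among the first $\nu$ rounds. Let $t'$ be the start of the last of these. By (5.11),
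$$W_k(t')\ge\mu T(\nu/d-1)-\Delta .$$
By (5.12), the same bound holds for every $W_l(t')$. Apply (5.11) from $t'$ onward, and then (5.12). At the start of each of the last $\nu$ rounds we obtain
$$f(p_0)\ge\mu T(\nu/d-1)-2\Delta .$$
For small $\delta$ and large $T$, this gives $p_0\ge c_2T^{2/3}$ at these times.

In each of these rounds, $p_0$ is negative at $\tau_{4r+2}$. It moves by unit steps, and only in periods with $b_s=0$. So for every positive integer $v<c_2T^{2/3}$, the round contains a period with $b_s=0$ and $p_0(s)=v$. The round therefore adds at least
$$\sum_{v<c_2T^{2/3}}\frac v{2\mu T}\ge c_3T^{1/3}$$
to $H_0$. Hence $H_0(t_1)\ge c_4T^{2/3}$. If $(4d+3)\delta<c_4$, this contradicts $\zeta>t_1$, and the claim follows.

We deduce that $H_k(t_1)\ge h$ for every copy $k$. Otherwise $\tilde H_k(t_1)<2h$. Then $E_3$ gives $H_0(t_1)<3h$ and $\tilde H_l(t_1)<4h$ for all copies $l$, which means $\zeta>t_1$.

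**Step 3: The other copies are rarely played.** Let $k\ne j$ be a copy, and let $t_1\le t\le T'$. By (5.5) with $t'=T$, (5.7), $E_1$ and (5.10),
$$f(p_k(t))\ge W_k(t)-W_j(t)\ge U_k(t)-|M_k(t)|-Ct-W_j(t)\ge\tfrac12AT^{4/3}$$
for large $T$. Thus $p_k(t)\ge\sqrt A\,T^{2/3}$.

Each period of $(t_1,T']$ spent at $k$ therefore adds at least $\sqrt A\,T^{-1/3}/(\mu L)$ to $H_k$. By $E_1$ and (5.10), there are at most $\mu LC_1T/\sqrt A\le\varepsilon T/d$ such periods. Summing over $k$ and adding the periods of $(T,t_1]$ gives at most $2\varepsilon T$. Together with $E_2$, this proves the proposition. ∎

### 5.4. Proof of Theorem 2.4

By (1.2), $\mathcal L\subset\mathcal E$ almost surely. Since $\mathcal L$ is closed, it suffices to show that $z^\theta\in\mathcal L$ almost surely for each $\theta$ with positive rational coordinates.

**Step 1: One visit near $z^\theta$.** Fix $\varepsilon\in(0,1)$. Choose integers $1=L_0<L_1<\dots<L_d$ with
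$$L_d\ge1/\varepsilon,\qquad L_j-L_{j-1}=\theta_j(L_d-1),$$
and put $T_j=L_jT$ for $0\le j\le d$. Suppose $\bar S_T\le KT^{2/3}$.

For $j=1,\dots,d$ in turn, apply Proposition 5.3 at time $T_{j-1}$, with copy $j$ and $L=L_d$. Retain only its conclusions on $[T_{j-1},T_j]$. These are $\mathcal F_{T_j}$-measurable, and they supply the hypothesis for the next application with a new constant $K$.

For large $T$, the following then hold with conditional probability at least some $\pi'>0$ independent of $T$:

- all regrets are $o(T)$ in absolute value on $[T,T_d]$;
- in each $(T_{j-1},T_j]$, copies other than $j$ are played at most $2\varepsilon T_d$ times.

Since $\sum_{s\le t}x_s=q_+(t)-q_-(t)$, copies are played in $\frac12(T_j-T_{j-1})+o(T)$ periods of $(T_{j-1},T_j]$. So copy $j$ has frequency $\theta_j/2+O(\varepsilon)$ at time $T_d$. Moreover, $|N_t(k,1)-N_t(k,-1)|=|p_k(t)|$ for every $k$. Hence, for large $T$,
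$$\mathbb P\big(|z_{L_dT}-z^\theta|\le C\varepsilon\ \big|\ \mathcal F_T\big)\ge\pi'\quad\text{on }\{\bar S_T\le KT^{2/3}\}. \tag{5.13}$$

**Step 2: Infinitely many visits.** Lemma 5.2 with $\gamma=0$ and $T=1$ gives $\mathbb E\bar S_t^2\le Ct^{4/3}$. By Fatou's lemma, almost surely there is an integer $K$ such that $\bar S_T\le KT^{2/3}$ for infinitely many $T$.

Fix $t_0$, and let $E$ be the event that $|z_t-z^\theta|\le C\varepsilon$ for some $t\ge t_0$. By (5.13), $\limsup_T\mathbb P(E\mid\mathcal F_T)>0$ almost surely. By Lévy's zero-one law, $\mathbb P(E\mid\mathcal F_T)\to1_E$, so $\mathbb P(E)=1$.

Letting $t_0\to\infty$ and $\varepsilon\to0$ along sequences gives $z^\theta\in\mathcal L$ almost surely. ∎

## References

[1] A. Cahn, General procedures leading to correlated equilibria, *Internat. J. Game Theory* 33 (2004).

[2] F. Forges, Correlated equilibrium in two-person zero-sum games, *Econometrica* 58 (1990).

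[3] D. Foster and R. Vohra, Calibrated learning and correlated equilibrium, *Games Econom. Behav.* 21 (1997).

[4] A. Gaunersdorfer and J. Hofbauer, Fictitious play, Shapley polygons, and the replicator equation, *Games Econom. Behav.* 11 (1995).

[5] S. Hart, Adaptive heuristics, *Econometrica* 73 (2005), 1401–1430.

[6] S. Hart and A. Mas-Colell, A simple adaptive procedure leading to correlated equilibrium, *Econometrica* 68 (2000), 1127–1150.

[7] S. Hart and A. Mas-Colell, A general class of adaptive strategies, *J. Econom. Theory* 98 (2001), 26–54.

[8] J. S. Jordan, Three problems in learning mixed-strategy Nash equilibria, *Games Econom. Behav.* 5 (1993).

[9] Y. Kolumbus and N. Nisan, How and why to manipulate your own agent: on the incentives of users of learning agents, *NeurIPS* (2022).

[10] J. Moon, Zero-sum fictitious play cannot converge to a point, arXiv:2604.07544 (2026).

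[11] H. Moulin and J.-P. Vial, Strategically zero-sum games: the class of games whose completely mixed equilibria cannot be improved upon, *Internat. J. Game Theory* 7 (1978).

[12] E. Pardoux and A. Yu. Veretennikov, On the Poisson equation and diffusion approximation I, *Ann. Probab.* 29 (2001).

[13] L. S. Shapley, Some topics in two-person games, in *Advances in Game Theory*, Princeton University Press, 1964.

[14] X. Sun and Y. Xie, Poisson equation and application to multi-scale SDEs with state-dependent switching, arXiv preprint (2023).

[15] Y. Viossat and A. Zapechelnyuk, No-regret dynamics and fictitious play, *J. Econom. Theory* 148 (2013); arXiv:1207.0660.
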